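\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\circg}{\mathring{g}}
\newcommand{\slashg}{g\mkern-8.7mu/}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\ucalH}{\underline{\mathcal{H}}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calJ}{\mathcal{J}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dist}{dist}

\title[The sharp threshold for global regular null hypersurfaces]{The sharp threshold for global regular null hypersurfaces in a perturbed Schwarzschild black hole exterior}
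\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le proved that, in a perturbed Schwarzschild spacetime, the incoming null hypersurface through a nearly round section of the horizon is regular up to the past null infinity. We determine all sections with this property, assuming neither smallness nor smoothness. In the Schwarzschild spacetime they form a convex set $\{N\leq 1\}$, where $N$ is an explicit gauge comparable to the upper bound of the Hessian. For a perturbation of size $\eps$, the condition $N\leq 1-C\eps$ is sufficient and the condition $N\leq 1+C\eps$ is necessary. The order of the gap is optimal, and an exact pointwise criterion, valid for perturbations of any size, decides the remaining cases. The size $\eps$ involves only two derivatives of the metric along the outgoing null hypersurfaces, integrated in the transversal direction.
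\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec intro}
\noindent
In terms of the advanced time $v$ and the area radius $r$, the Schwarzschild metric of mass $m$ is
\[
g_S=-\Big(1-\frac{2m}{r}\Big)\d v^2+2\,\d v\,\d r+r^2\circg,
\]
where $\circg$ is the unit round metric on $\Sph$. Each level set of $v$ is a null hypersurface joining the event horizon to the past null infinity without caustics. We ask which other null hypersurfaces do so, in this spacetime and in its perturbations. We choose units with $2m=1$.

In double null coordinates $\{s,v,x\}$, $x\in\Sph$, the horizon is $C_0=\{s=0\}$ and the past null infinity is approached as $s\to\infty$. The perturbed metrics have the form
\begin{equation}\label{eq metric}
g=\Omega^2(\d s\otimes\d v+\d v\otimes\d s)+\slashg_{ij}(\d x^i-b^i\d s)\otimes(\d x^j-b^j\d s).
\end{equation}
Let $\Sigma_0=\{v=f(x)\}$ be a section of $C_0$ and let $\ucalH$ be the incoming null hypersurface through it. We write $f\in\calR_g$ if $\ucalH$ is a $C^1$ graph $v=h(s,x)$ for all $s>0$.

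Le \cite[theorem 3.3]{L1} showed that $f\in\calR_g$ when $\d f$ is small in $W^{n+1,q}$, with $n\geq1,q>2$ or $n\geq2,q>1$, and $g-g_S$ is small, with prescribed decay rates, together with $n+2$ derivatives in $(v,x)$. The resulting nearly round hypersurfaces are the setting of his work towards the null Penrose inequality \cite{L2}; null hypersurfaces are also varied in the approach of Alexakis \cite{Al}. We know of no later result enlarging this class of sections.

We replace Le's smallness condition by the sharp one. Define
\begin{equation}\label{eq Theta}
\Theta(\beta)=\int_0^1\frac{\beta\,\d u}{\sqrt{1-\beta^2u^2(1-u)}},\qquad 0\leq\beta<\beta_c=\frac{3\sqrt3}{2}.
\end{equation}
This is the angle swept between infinity and the horizon by a light ray of impact parameter $\beta$. It increases from $0$ to $\infty$. Let $\beta_*\approx2.23$ be the solution of $\Theta(\beta_*)=\pi$. For a covector $p$ on $\Sph$ with $\beta=|p|<\beta_*$, take an orthonormal frame $e_1=p/\beta$, $e_2$ and set
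\begin{equation}\label{eq Q}
Q(p)=\frac{1}{\Theta'(\beta)}\,e_1\otimes e_1+\beta\cot\Theta(\beta)\,e_2\otimes e_2,\qquad Q(0)=\circg.
\end{equation}
For a semiconcave function $f$ put
\begin{equation}\label{eq N}
N(f)=\inf\big\{t>0:\ |\d f|<t\beta_*\text{ and }\nabla^2f\leq t\,Q(\d f/t)\text{ almost everywhere}\big\},
\end{equation}
and put $N(f)=\infty$ for all other continuous $f$. Our main result is theorem \ref{thm main}. It says that if the distance $\eps$ from $g$ to $g_S$ is small, then for every continuous $f$
\begin{equation}\label{eq sandwich}
N(f)\leq1-C_0\eps\quad\Longrightarrow\quad f\in\calR_g\quad\Longrightarrow\quad N(f)\leq1+C_0\eps.
\end{equation}
The gauge $N$ is convex and lies between $\Lambda(f)$ and $3\Lambda(f)$, where $\Lambda(f)$ is the least constant with $\nabla^2f\leq\Lambda(f)\circg$. So no lower bound on the Hessian is needed, and $\Sigma_0$ may have corners. The distance $\eps$ is an $L^1_sC^2_{v,x}$ norm, see definition \ref{def metric}. Theorem \ref{thm estimates} extends the Sobolev estimates of \cite{L1} to large data below the threshold. Proposition \ref{pro optimal} shows that the order of the gap in \eqref{eq sandwich} and the number of derivatives of the metric are optimal, and it gives the full range of $(n,q)$ in Le's theorem.

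The proof has three steps.
\begin{enumerate}
\item[i.] For a metric \eqref{eq metric} that need not be close to $g_S$, we characterise $\calR_g$ by a pointwise second order inequality between $f$ and a focal tensor. This is theorem \ref{thm criterion}.
\item[ii.] In the Schwarzschild spacetime the limiting focal tensor is $Q$. We prove that $Q$ is a concave function of $p$, by writing $\Theta'$ as a Stieltjes transform and applying Lieb's concavity theorem \cite{Li}.
\item[iii.] We compare the focal tensors of $g$ and $g_S$. Since $Q$ is unbounded near $|p|=\beta_*$, we compare their resolvents, and we absorb the error by dilating $f$.
\end{enumerate}

Several of the ideas come from elsewhere. The graph equation is that of \cite{L1}. In smooth spacetimes, generators leave the boundary of a past or future only at focal points or crossings, see \cite{ABHR}. Step i adapts standard tools for convex Hamilton--Jacobi equations \cite{CS}, among them the $C^{1,1}$ regularity of $C^1$ solutions \cite{Fa} and the transport of superdifferentials \cite{Ar}, to a Hamiltonian that depends on the unknown and is only continuous in time. The focal tensor comes from the theory of disconjugate systems \cite{Ha}. The inequality $\nabla^2f\leq Q(\d f)$ is a $c$-concavity condition in the sense of optimal transport; for the quadratic cost, one-sided Hessian conditions are studied in \cite{Gl}. Step ii is the analogue of the nonnegative cross-curvature of the round sphere \cite{KM,FR}, whose link with the convexity of the set of potentials was found in \cite{FKM,Se}.

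\section{The Schwarzschild exterior and its perturbations}\label{sec metric}
\noindent
In this section we fix the coordinates and the class of metrics. Norms, covariant derivatives $\nabla$ and the identification of vectors with covectors on $\Sph$ always refer to $\circg$. In inequalities between symmetric tensors, a number stands for that multiple of $\circg$.

\subsection{The Schwarzschild metric}
Define $r(s,v)$ for $s\geq0$ by $(r-1)e^r=s\,e^{s+1+v/2}$. These are the coordinates of \cite{L1}, with $r_0=1$ and $v=2\underline{s}$. Then $\partial_vr=\frac12(1-1/r)$, and $g_S$ has the form \eqref{eq metric} with $\Omega^2=\partial_sr$, $b=0$ and $\slashg=r^2\circg$. With
\[
u=1/r,\qquad w(u)=u^2(1-u),\qquad a=r^{-2}\partial_sr,
\]
we have
\begin{equation}\label{eq ua}
\partial_su=-a,\qquad\partial_vu=-\tfrac12w,\qquad\partial_va=-\tfrac12w'a.
\end{equation}
For bounded $v$ the difference $r-s$ is bounded, so $a$ and each of its $v$-derivatives are $O((1+s)^{-2})$.

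\subsection{Perturbed metrics}
Fix any $\kappa>0$ and let $M=[0,\infty)\times(-\kappa,\kappa)\times\Sph$. For a metric \eqref{eq metric} put $A=\Omega^2\slashg^{-1}$. In particular $A_S=a\,\circg^{-1}$.

\begin{definition}\label{def metric}
A metric \eqref{eq metric} is admissible if $A$, $b$ and their derivatives of order at most two in $(v,x)$ are continuous on $\overline M$, and $A$ is positive definite on $\overline M$. With $C^k$ norms taken in $(v,x)$, we set
\[
\mu_k(s)=\|A(s)\|_{C^k}+\|b(s)\|_{C^k},\qquad
\eps(g)=\int_0^\infty\big(\|A(s)-A_S(s)\|_{C^2}+\|b(s)\|_{C^2}\big)\,\d s.
\]
\end{definition}

If $\eps(g)<\infty$, then $\mu_2$ is integrable. As in \cite{L1}, no field equation and no $s$-derivative of the metric is used. The metrics of \cite[theorem 3.3]{L1} with parameter $\eps$ are admissible, and for them the integrand above is at most $C\eps(1+s)^{-2}$.

\section{A criterion for global regularity of incoming null hypersurfaces}\label{sec criterion}
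\noindent
In this section $g$ is any admissible metric. We introduce the focal tensor and use it to characterise $\calR_g$.

\subsection{The equation of parametrisation functions}
The covector $\d(v-h)$ is null along the graph $v=h(s,x)$ exactly when
\begin{equation}\label{eq HJ}
\partial_sh=F(s,x,h,\d h),\qquad F(s,x,v,p)=-\langle b,p\rangle+\tfrac12A(p,p).
\end{equation}
From now on $\d h$ denotes the differential in $x$. We write $f_s=h(s,\cdot)$.

\begin{definition}
A regular solution on $[s_0,s_*)$ is a continuous function $h:[s_0,s_*)\times\Sph\to(-\kappa,\kappa)$ that is $C^1$ and solves \eqref{eq HJ} for $s>s_0$. The set of initial values $f=f_0$ of regular solutions on $[0,\infty)$ is denoted by $\calR_g$.
\end{definition}

Since $F=0$ at $p=0$, the locally Lipschitz functions $\max f_s$ and $\min f_s$ have zero derivative almost everywhere. Thus
\begin{equation}\label{eq range}
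\max f_s\text{ and }\min f_s\text{ are independent of }s,
\end{equation}
and a regular solution never approaches the boundary $v=\pm\kappa$.

The characteristics of \eqref{eq HJ} are the solutions of
\begin{equation}\label{eq char}
\dot x=-F_p=b-Ap,\qquad\dot v=-\tfrac12A(p,p),\qquad\dot p=\nabla F+F_v\,p,
\end{equation}
where the dot is the covariant derivative along $x(s)$ and $\nabla$ acts on $A$ and $b$ at fixed $v$. The local flow $\Psi_{s_0,s}$ from time $s_0$ to time $s$ is $C^1$. For a variation $(Y,\delta v,Z)$ of $(x,v,p)$, the contact form $\alpha=\delta v-\langle p,Y\rangle$ satisfies $\dot\alpha=F_v\alpha$. Variations with $\alpha=0$ solve
\begin{equation}\label{eq Jacobi}
\dot Y=-BY-AZ,\qquad\dot Z=EY+(B^T+F_v)Z,
\end{equation}
where $B^i{}_k=\nabla_kF_{p_i}+p_kF_{vp_i}$ and
\[
E_{kl}=\nabla_l\nabla_kF+p_k\nabla_lF_v+p_l\nabla_kF_v+p_kp_lF_{vv}+\langle F_p,p\rangle\circg_{kl}-(F_p)_kp_l.
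\]
The last two terms come from the curvature of $\Sph$, and $E$ is symmetric by the Ricci identity. We use a parallel orthonormal frame along $x(s)$ to treat these tensors as matrices. Consider symmetric solutions of the Riccati equation
\begin{equation}\label{eq Riccati}
\dot P=PAP+PB+B^TP+F_vP+E.
\end{equation}
The solution with $P(s_0)=H$ exists exactly as long as the map $Y(s_0)\mapsto Y(s)$, defined by \eqref{eq Jacobi} with $Z(s_0)=HY(s_0)$, stays invertible. In that case $Z=PY$.

If $|p|\leq\rho$, then $|B|+|F_v|\leq C\mu_2$ and $|E|+|\dot p|\leq C\mu_2|p|$ with $C=C(\rho)$. So either eigenvalue $\lambda$ of $P$ satisfies, for almost every $s$,
\[
\dot\lambda=A(e,e)\lambda^2+O\big(\mu_2(|\lambda|+|p|)\big),
\]
where $e$ is a unit eigenvector. Put $\sigma_+=|p|+\max(\lambda_{\max},0)$ and $\sigma_-=|p|+\max(-\lambda_{\min},0)$. Then
\begin{equation}\label{eq sigma}
-C\mu_2\sigma_+\leq\dot\sigma_+\leq C\mu_2(\sigma_++\sigma_+^2),\qquad\dot\sigma_-\leq C\mu_2\sigma_-.
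\end{equation}
On a bounded interval $[0,S]$ we also have $\dot\lambda\geq c\lambda^2-C$ with $c>0$. Therefore, for subintervals of $[0,S]$ and with $C=C(g,\rho,S)$,
\begin{equation}\label{eq interior}
P(s)\leq C/\tau\ \text{ if $P$ exists on }[s,s+\tau),\qquad P(s)\geq-C/\tau\ \text{ if $P$ exists on }(s-\tau,s].
\end{equation}

We recall the method of characteristics. Let $\varphi$ be $C^2$ near $x_0$. Suppose that the characteristic through $(x_0,\varphi(x_0),\d\varphi(x_0))$ at time $s_0$, and the solution of \eqref{eq Riccati} with $P(s_0)=\nabla^2\varphi(x_0)$, exist on a compact interval $I\ni s_0$. Then the characteristics issuing from a small disc about $x_0$ fill a tube over $I$. They define there a $C^1$ solution $\Phi$ of \eqref{eq HJ} with $\Phi(s_0,\cdot)=\varphi$, which is $C^2$ in $x$ and has Hessian $P$ along the central curve. If $\varphi\in C^2(\Sph)$ and the assumption holds at every $x_0$, then the maps $x_0\mapsto x(s)$ are local diffeomorphisms of $\Sph$, hence diffeomorphisms, and $\Phi$ is defined on $I\times\Sph$. By \eqref{eq range} and \eqref{eq sigma}, such a solution can be continued forwards as long as $\sigma_+$ stays bounded.

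\subsection{The focal tensor and the criterion}
Let $P$ solve \eqref{eq Riccati}, let $(Y,Z)$ solve \eqref{eq Jacobi}, and put $W=Z-PY$ and $\omega=\langle W,Y\rangle$. A direct calculation gives
\begin{equation}\label{eq W}
\dot Y=-(B+AP)Y-AW,\qquad\dot W=(B+AP)^TW+F_vW,\qquad\dot\omega=F_v\,\omega-A(W,W).
\end{equation}

\begin{lemma}\label{lem focal}
Suppose that the characteristic starting at $j=(x,v,p)$ at time $0$, and some solution of \eqref{eq Riccati} along it, exist on $[0,S]$. Then there are unique symmetric tensors $Q_s(j)$, $0<s\leq S$, such that the solution of \eqref{eq Riccati} with initial value $H$ exists on $[0,s]$ if and only if $H<Q_s(j)$. They are strictly decreasing in $s$.
\end{lemma}
\begin{proof}
Let $P$ be the given solution and let $\dot K=-(B+AP)K$, $K(0)=1$. By \eqref{eq W},
\[
Y(s)=K(s)\big(Y(0)-\Gamma_sW(0)\big),\qquad\Gamma_s=\int_0^se^{\int_0^tF_v}K^{-1}AK^{-T}\,\d t.
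\]
So $Y(s)=K(s)\Gamma_s(Q_sY(0)-Z(0))$ with $Q_s=P(0)+\Gamma_s^{-1}$. The solution with initial value $H$ exists on $[0,s]$ if and only if $Q_t-H$ is invertible for $0<t\leq s$. Since $Q_t$ decreases strictly from $+\infty$, this means $H<Q_s$.
\end{proof}

We call $Q_s(j)$ the \emph{focal tensor}. We say that it is defined if the hypothesis of the lemma holds with $S=s$.

A function $f$ on $\Sph$ is \emph{semiconcave} if, for some $\Lambda$, the function $f(c(t))-\Lambda t^2/2$ is concave along every unit speed geodesic $c$. By Alexandrov's theorem $f$ then has a second order expansion almost everywhere, and the least such $\Lambda$, denoted $\Lambda(f)$, is the essential supremum of the largest eigenvalue of $\nabla^2f$. Going once around a great circle gives
\begin{equation}\label{eq gradient}
|\d f|\leq\pi\Lambda(f).
\end{equation}
Let $\calL(f)$ be the compact set of triples $(x,f(x),\d\varphi(x))$, where $\varphi\in C^2$ touches $f$ from above at $x$. If $f^k\to f$ uniformly and $\Lambda(f^k)$ is bounded, then
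\begin{equation}\label{eq Hausdorff}
\calL(f^k)\to\calL(f)\quad\text{in the Hausdorff distance.}
\end{equation}
Indeed, limits of supergradients are supergradients. Conversely, if $f-\varphi$ has a strict maximum at $x$, then $f^k-\varphi$ has local maxima tending to $x$.

By the \emph{mollifications} of $f$ we mean the smooth functions $f^k=\int_{SO(3)}(f\circ O)\chi_k(O)\,\d O$, where $\chi_k\geq0$ is a smooth approximate identity. They take values in $[\min f,\max f]$ and satisfy $\Lambda(f^k)\leq\Lambda(f)$.

\begin{theorem}\label{thm criterion}
Let $g$ be admissible and $f:\Sph\to(-\kappa,\kappa)$ continuous. Then $f\in\calR_g$ if and only if $f$ is semiconcave and, for every $j=(x,f(x),p)\in\calL(f)$ and every $s>0$, the tensor $Q_s(j)$ is defined and
\begin{equation}\label{eq criterion}
f(\exp_xY)\leq f(x)+\langle p,Y\rangle+\tfrac12Q_s(j)(Y,Y)+o(|Y|^2)\qquad\text{as }Y\to0.
\end{equation}
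The regular solution is unique, and $f_s\in C^{1,1}$ for $s>0$.
\end{theorem}

For $f\in C^2$, condition \eqref{eq criterion} reads $\nabla^2f\leq\lim_{s\to\infty}Q_s(x,f,\d f)$. The solution is then the one given by the method of characteristics, so it is smooth if $f$ and $g$ are smooth. For rough data we first need to describe an arbitrary $C^1$ solution.

\begin{proposition}\label{pro apriori}
Let $h:(0,s_*)\times\Sph\to(-\kappa,\kappa)$ be a $C^1$ solution of \eqref{eq HJ} and let $S<s_*$. Then $f_s\in C^{1,1}$ and
\begin{equation}\label{eq apriori}
|\d f_s|\leq C,\qquad-C/s\leq\nabla^2f_s\leq C\qquad(0<s\leq S),
\end{equation}
where $C$ depends only on $g,S,s_*$. Moreover $h$ extends continuously to $s=0$, its initial value $f$ is semiconcave, and $\calL(f_s)=\Psi_{0,s}\calL(f)$. In particular $f$ determines $h$.
\end{proposition}
\begin{proof}
Let $X_h=-F_p(s,x,h,\d h)$. This field is continuous, so it has integral curves through every point.

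\emph{Step 1: $f_s\in C^{1,1}$, locally uniformly in $s$.} Along any $C^1$ curve $y(s)$, completing the square gives
\[
\frac{\d}{\d s}h(s,y)\geq\ell(s,y,h,\dot y):=-\tfrac12A^{-1}(\dot y-b,\dot y-b),
\]
with equality on integral curves of $X_h$. Let $y_0$ be such a curve through $(s_0,x_0)$. In normal coordinates at $x_0$ and for small $\tau$, put $y_\xi=y_0+(1-|s-s_0|/\tau)\xi$. Let $z^\pm_\xi$ solve $\dot z=\ell(s,y_\xi,z,\dot y_\xi)$ with $z=h(s,y_0(s))$ at $s=s_0\pm\tau$. By ODE comparison,
\[
z^-_\xi(s_0)\leq h(s_0,\xi)\leq z^+_\xi(s_0),
\]
with equality at $\xi=0$. Both bounds are $C^2$ functions of small $\xi$, uniformly in $x_0$ and locally uniformly in $s_0$. This proves the claim. In particular $X_h$ has a bi-Lipschitz flow.

\emph{Step 2: $\calL(f_s)=\Psi_{s_0,s}\calL(f_{s_0})$.} Let $\Phi$ be another $C^1$ solution. As $F$ is quadratic in $p$, along the integral curves of $X_h$ we have
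\begin{equation}\label{eq two}
\frac{\d}{\d s}(h-\Phi)=-\tfrac12A(\d h-\d\Phi,\d h-\d\Phi)+c\,(h-\Phi),
\end{equation}
with $c$ locally bounded. The same holds with $h$ and $\Phi$ exchanged. If $\Phi$ is the solution in a tube with data $\varphi$ at $s_0$, the exchanged identity shows that, in the tube,
\begin{equation}\label{eq touch}
\varphi\leq f_{s_0}\ \Rightarrow\ \Phi\leq h\text{ for }s\geq s_0,\qquad
\varphi\geq f_{s_0}\ \Rightarrow\ \Phi\geq h\text{ for }s\leq s_0.
\end{equation}
Let $\varphi$ touch $f_{s_0}$ from below at $x_0$. By \eqref{eq two} and \eqref{eq touch}, $h=\Phi$ along $y_0$ for a short time after $s_0$. These points minimise $h-\Phi$, so $\d h=\d\Phi$ there. Hence $(y_0,h,\d h)$ is a characteristic of $\Phi$. Touching from above gives the same conclusion for a short time before $s_0$. So every integral curve of $X_h$ lifts to a solution of \eqref{eq char}.

\emph{Step 3: the bounds.} Fix $S'\in(S,s_*)$. On each of these characteristics $|v|<\kappa$, so the equation for $\dot v$ gives $\int_0^{S'}|p|^2\leq C$. The equation for $\dot p$ gives $|\frac{\d}{\d s}\log(1+|p|)|\leq C(1+|p|^2)$. Together these bound $|p|$ on $(0,S']$.

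Suppose that $\d f_{s_0}$ is differentiable at $x_0$, with derivative $H$. By step 2, the differential at $x_0$ of the flow of $X_h$ is the map $Y(s_0)\mapsto Y(s)$ with $Z(s_0)=HY(s_0)$. It is invertible because the flow is bi-Lipschitz. So the solution of \eqref{eq Riccati} with $P(s_0)=H$ exists on $(0,S']$, and \eqref{eq interior} yields \eqref{eq apriori}.

It follows that $h$ is Lipschitz up to $s=0$ and that $f$ is semiconcave. By \eqref{eq range} and \eqref{eq apriori}, the characteristics extend to $s=0$ and are uniformly Lipschitz. Letting $s_0\to0$ in step 2 and using \eqref{eq Hausdorff}, we get $\Psi_{s,0}\calL(f_s)=\calL(f)$.
\end{proof}

\begin{corollary}\label{cor limit}
Let $|f|<\kappa$.
\begin{enumerate}
\item[i.] If $f^k\to f$ uniformly and each $f^k$ has a regular solution on $[0,s_*)$, then so does $f$, and the solutions converge locally uniformly.
\item[ii.] If $\Lambda(f)\leq\Lambda$ and $s_0\leq S$, there is a regular solution with initial value $f$ on $[s_0,s_0+\tau)$, where $\tau=\tau(g,\Lambda,S)>0$.
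\end{enumerate}
\end{corollary}
\begin{proof}
By \eqref{eq apriori}, a subsequence of the solutions converges locally uniformly. For $s>0$ their differentials converge by interpolation, and their $s$-derivatives converge by \eqref{eq HJ}. The limit is unique, which proves i. For ii, \eqref{eq gradient} and \eqref{eq sigma} give a uniform time of existence for the mollifications of $f$. Now apply i with initial time $s_0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm criterion}]
Uniqueness and regularity are contained in proposition \ref{pro apriori}.

\emph{Necessity.} Let $f\in\calR_g$, $j\in\calL(f)$ and $S>0$. By proposition \ref{pro apriori}, the characteristic from $j$ lies in $\calL(f_s)$ for all $s$. Choose $\varphi\in C^2$ touching $f_S$ from above at $x(S)$, and solve \eqref{eq Riccati} backwards from $P(S)=\nabla^2\varphi$. By \eqref{eq sigma}, $P$ stays bounded above. As long as $P$ exists, the solution $\Phi$ in the tube touches $h$ from above by \eqref{eq touch}, so $P(s)\geq-C/s$ by \eqref{eq apriori}. Hence $P$ exists on $(0,S]$ and $|P|\leq C/s$.

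Now take $\tilde\varphi=\varphi+\frac12\dist(\cdot,x(S))^2$. Let $(Y,Z)$ be a nonzero solution of \eqref{eq Jacobi} with $Z(S)=(P(S)+1)Y(S)$. Then $\omega=\langle Z-PY,Y\rangle$ is positive at $S$, so $\omega\geq c>0$ on $(0,S]$ by \eqref{eq W}. Thus $Y(s)\neq0$ for $s>0$. Also $Y(0)\neq0$, since otherwise $Y=O(s)$ and $\omega=O(s)$. So the solution $\tilde P$ of \eqref{eq Riccati} belonging to $\tilde\varphi$ exists on $[0,S]$. Therefore $Q_S(j)$ is defined and $\tilde P(0)<Q_S(j)$. By \eqref{eq touch} and continuity, the corresponding solution $\tilde\Phi(0,\cdot)$ touches $f$ from above at $x$, with differential $p$ and Hessian $\tilde P(0)$. This gives \eqref{eq criterion}.

\emph{Sufficiency.} Let $[0,s_*)$ be the maximal interval of existence, which is nonempty by corollary \ref{cor limit}. Suppose that $s_*<\infty$. The characteristics from the compact set $\calL(f)$ exist for all time, so they are uniformly bounded on $[0,s_*+1]$.

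Take $0<s<s_*$, a point $y$ where $\d f_s$ is differentiable, and $\eta\in T_y\Sph$. Lift the curve $\exp_y(\tau\eta)$ to $\calL(f_s)$ and apply $\Psi_{s,0}$. We obtain a Lipschitz curve $(x_\tau,f(x_\tau),p_\tau)$ in $\calL(f)$ on which the contact form vanishes almost everywhere. It is differentiable at $\tau=0$ with derivative $(Y(0),Z(0))$, where $(Y,Z)$ solves \eqref{eq Jacobi} with $Y(s)=\eta$ and $Z(s)=\nabla^2f_s\,\eta$. In normal coordinates at $x_0$, an integration by parts gives
\[
f(x_\tau)-f(x_0)-p_0\cdot x_\tau=\int_0^\tau(p_t-p_0)\cdot\frac{\d x_t}{\d t}\,\d t=\tfrac12\tau^2\langle Z(0),Y(0)\rangle+o(\tau^2).
\]
Let $P$ solve \eqref{eq Riccati} with $P(0)=Q_{s_*+2}(x_0,f(x_0),p_0)$. By lemma \ref{lem focal} it exists on $[0,s_*+1]$, so $P(s)\leq C$ by \eqref{eq interior}, with $C$ independent of $s$ and $y$. By \eqref{eq criterion}, $\omega=\langle Z-PY,Y\rangle$ is nonpositive at time $0$. By \eqref{eq W} it is nonpositive at time $s$, that is, $\nabla^2f_s(\eta,\eta)\leq P(s)(\eta,\eta)$.

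Hence $\Lambda(f_s)\leq C$ for all $s<s_*$. Corollary \ref{cor limit} and uniqueness then continue $h$ beyond $s_*$, a contradiction.
\end{proof}

\section{Incoming null hypersurfaces in the Schwarzschild spacetime}\label{sec Schw}
\noindent
In this section we compute the focal tensor of $g_S$, allowing $v$ to range over $\mathbb R$. Then we establish the properties of the gauge $N$.

\subsection{The Schwarzschild focal tensor}
By \eqref{eq ua}, the system \eqref{eq char} becomes
\[
\dot x=-ap,\qquad\dot v=-\tfrac12a|p|^2,\qquad\dot p=-\tfrac14w'a|p|^2p,\qquad\dot u=-a\big(1-\tfrac14w|p|^2\big).
\]
So $x$ moves on a great circle, $e_1=p/|p|$ is parallel, and $|p|^{-1}+w|p|/4$ is constant. Let $\beta=|p(0)|<\beta_c$ and $R=\sqrt{1-\beta^2w(u)}$. Since $\max_{[0,1]}w=\beta_c^{-2}$, the function $R$ is bounded away from zero. We find
\[
|p|=\frac{2\beta}{1+R},\qquad\dot u=-\frac{2aR}{1+R},\qquad x(s)=\exp_{x(0)}(-\theta e_1),\qquad\theta(u,\beta)=\int_u^1\frac{\beta}{R}\,\d u'.
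\]
Thus the characteristic exists for all $s$, the quantities $v$ and $p$ stay bounded, and $u$ decreases to $0$. This is uniform for bounded $v(0)$ and for $\beta$ in compact subsets of $[0,\beta_c)$.

Consider a variation with $\alpha=0$. At fixed $s$ we have $\delta u=-\frac12w|p|Y_1$. Varying the formula for $x(s)$ therefore gives $Y_1=Y_1(0)-\theta_\beta Z_1(0)-\frac{1-R}{R}Y_1$, while $Y_2$ is a normal Jacobi field of $\Sph$. Hence
\begin{equation}\label{eq YS}
Y_1(s)=R\big(Y_1(0)-\theta_\beta Z_1(0)\big),\qquad Y_2(s)=\cos\theta\;Y_2(0)-\frac{\sin\theta}{\beta}Z_2(0).
\end{equation}
Here and below, formulae at $\beta=0$ are understood by continuity. It follows that the focal tensor is defined as long as $\theta<\pi$, and that
\[
Q^S_s=\diag(1/\theta_\beta,\ \beta\cot\theta).
\]
For $\beta<\beta_*$ it decreases, as $s\to\infty$, to the tensor $Q(p)$ of \eqref{eq Q}. Since $\Theta'=\int_0^1R^{-3}\d u\geq1$, we have $Q\leq1$.

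\subsection{The gauge of initial surfaces}
The following lemma is proved in the appendix.

\begin{lemma}\label{lem concave}
For each $\xi\in\mathbb R^2$, the function $p\mapsto Q(p)(\xi,\xi)$ is concave on the disc $|p|<\beta_*$. Moreover $\Theta''\geq0$ and $\Theta'(\beta)\leq(1-4\beta^2/27)^{-1}$.
\end{lemma}

Let $\calJ=\{(p,H):|p|<\beta_*,\ H\leq Q(p)\}$. By the lemma, this set is convex over each point of $\Sph$. It is closed, because $\beta\cot\Theta\to-\infty$ as $\beta\to\beta_*$, and it contains a neighbourhood of $0$. So for semiconcave $f$ and $t>0$, the inequality $N(f)\leq t$ means that $(\d f,\nabla^2f)\in t\calJ$ almost everywhere.

\begin{proposition}\label{pro gauge}
The functional $N$ is positively homogeneous, subadditive and invariant under adding constants. It is not increased by mollification, and
\[
\Lambda(f)\leq N(f)\leq3\Lambda(f).
\]
\end{proposition}
\begin{proof}
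The first sentence follows from the convexity of $\calJ$.

Fix $x$. For almost every rotation $O$, the function $f\circ O$ has a second order expansion at $x$. By dominated convergence, $\d f^k(x)$ is the average of $\d(f\circ O)(x)$. By Fatou's lemma applied to second differences, $\nabla^2f^k(x)$ is at most the average of $\nabla^2(f\circ O)(x)$. Since $\calJ$ is closed, convex and rotation invariant, $N(f^k)\leq N(f)$.

The lower bound follows from $Q\leq1$. For the upper bound let $\Lambda(f)\leq1/3$, so that $\beta=|\d f|\leq\pi/3$ by \eqref{eq gradient}. Lemma \ref{lem concave} gives $\Theta'<6/5$, and so $\Theta\leq6\beta/5\leq2\pi/5$. Thus $1/\Theta'>1/3$ and
\[
\beta\cot\Theta\geq\tfrac56\Theta\cot\Theta\geq\tfrac\pi3\cot\tfrac{2\pi}5>\tfrac13 .
\]
Hence $N(f)\leq1$.
\end{proof}

\section{The threshold in a perturbed Schwarzschild spacetime}\label{sec main}
\noindent
In this section we prove the main theorem, estimate the parametrisation functions, and show that the results are optimal.

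\subsection{The main theorem}

\begin{theorem}\label{thm main}
There are constants $\eps_0,C_0>0$, depending only on $\kappa$, with the following property. Let $g$ be admissible with $\eps=\eps(g)<\infty$, and let $f:\Sph\to(-\kappa,\kappa)$ be continuous.
\begin{enumerate}
\item[i.] If $\eps\leq\eps_0$ and $N(f)\leq1-C_0\eps$, then $f\in\calR_g$.
\item[ii.] If $\eps\leq\eps_0$ and $f\in\calR_g$, then $N(f)\leq1+C_0\eps$.
\item[iii.] For every value of $\eps$ there is $\delta=\delta(\kappa,\eps)>0$ such that $N(f)\leq\delta$ implies $f\in\calR_g$.
\end{enumerate}
In particular, $f\in\calR_{g_S}$ if and only if $N(f)\leq1$, and the set $\calR_{g_S}$ is convex.
\end{theorem}

For example, let $d$ be the distance from a point of $\Sph$ and let $f=\phi(d)$ with $\Theta(\phi'(d))=d$. Then $\nabla^2f=Q(\d f)$ away from the antipode, where $f$ has a concave corner of slope $\beta_*$. So $N(f)=1$, and $f\in\calR_{g_S}$ once $\kappa>\max|f|$. Thus $2m\beta_*\approx4.46\,m$ is the exact upper bound for the impact parameters of the generators of a global regular null hypersurface.

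The difficulty in the proof is that neither $\nabla^2f$ nor $Q$ is bounded below. We therefore replace a symmetric matrix $H<2$ by
\[
\hat H=(2-H)^{-1}>0 .
\]
This substitution preserves order, and it maps $\{H\leq1\}$ to a bounded set.

\begin{proof}[Proof of theorem \ref{thm main}]
In steps 1--4 the constants depend only on $\kappa$, and $\eps_0$ is decreased finitely many times.

\emph{Step 1: comparison of the linearised flows.} Consider the characteristic starting at $(x,v,p)$, with $\beta=|p|$. Write the initial data for \eqref{eq Jacobi} as $Y(0)=\eta$, $Z(0)=2\eta-\zeta$, and define matrices $U_s,V_s$ by
\[
Y(s)=V_s\zeta-U_s\eta.
\]
The relation $Z(0)=HY(0)$ means $\eta=\hat H\zeta$. So the solution of \eqref{eq Riccati} with initial value $H<2$ exists as long as $V_s-U_s\hat H$ is invertible.

When $U_s$ is invertible, put $T_s=U_s^{-1}V_s$. This matrix is symmetric. Indeed, for two solutions of \eqref{eq Jacobi}, the quantity $\langle Z,Y'\rangle-\langle Y,Z'\rangle$ evolves by the factor $e^{\int F_v}$. It therefore vanishes on the plane $\{Y(s)=0\}=\{\eta=T_s\zeta\}$.

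For $g_S$, formula \eqref{eq YS} gives
\[
V^S_s=\diag\Big(R\theta_\beta,\ \frac{\sin\theta}{\beta}\Big),\qquad U^S_s=\diag\Big(R(2\theta_\beta-1),\ \frac{2\sin\theta}{\beta}-\cos\theta\Big).
\]
These extend continuously to $s=\infty$. For $s>0$ and $\theta<\pi$ we have $V_s^S>0$ and $U^S_s=V^S_s(2-Q^S_s)$. The matrix $U^S_\infty$ is positive for $\beta<\beta_*$ because $Q\leq1$, and for $\beta=\beta_*$ by inspection.

Choose $s_2$ so large that $U^S_s>0$ for $s_2\leq s\leq\infty$, $\beta\leq\beta_*$ and $|v|\leq\kappa$. For these $\beta$ and finite $s\geq s_2$, the matrix $T^S_s=(2-Q^S_s)^{-1}$ is positive, and it decreases to $T(p):=T^S_\infty$. Next choose $\beta_1\in(\beta_*,\beta_c)$ so close to $\beta_*$ that $\Theta(\beta_1)<2\pi$ and, for $\beta\leq\beta_1$,
\[
U^S_s\geq c>0\quad(s\geq s_2),\qquad T^S_{s_2}\geq c>0.
\]
Then $T\leq1$ for $\beta\leq\beta_1$, and $T$ has a negative eigenvalue at $\beta=\beta_1$.

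Regard \eqref{eq char}, \eqref{eq Jacobi} and the parallel transport of the frame as one ODE system. On bounded sets, the system for $g_S$ is Lipschitz with constant $C(1+s)^{-2}$. The system for $g$ differs from it by at most $C$ times the integrand of $\eps(g)$. By Gronwall's inequality, for $\beta\leq\beta_1$ and as long as the characteristic of $g$ stays in $M$, the quantity $|p(s)|$ and the fundamental matrix of \eqref{eq Jacobi} are bounded, and
\begin{equation}\label{eq compare}
|U_s-U^S_s|+|V_s-V^S_s|\leq C\eps\quad(s\geq0),\qquad|T_s-T^S_s|\leq C_1\eps\quad(s\geq s_2).
\end{equation}

\emph{Step 2: dilations.} For $\beta\leq\beta_1$ and $t$ near $1$ define
\[
T^{(t)}(p)=\diag\Big(\frac{\Theta'(\beta/t)}{2\Theta'(\beta/t)-t},\ \frac{\sin\Theta(\beta/t)}{2\sin\Theta(\beta/t)-\beta\cos\Theta(\beta/t)}\Big).
\]
Then $T^{(1)}=T$. If $\beta<t\beta_*$, then $T^{(t)}=(2-tQ(p/t))^{-1}$. Otherwise its second entry is nonpositive. Hence
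\begin{equation}\label{eq tJ}
(p,H)\in t\calJ\quad\Longleftrightarrow\quad H<2\ \text{ and }\ \hat H\leq T^{(t)}(p).
\end{equation}
Furthermore
\[
\partial_tT^{(t)}\big|_{t=1}=\diag\Big(\frac{\Theta'+\beta\Theta''}{(2\Theta'-1)^2},\ \frac{\Theta'}{(2\beta^{-1}\sin\Theta-\cos\Theta)^2}\Big)>0.
\]
By compactness there are $c_0,t_0>0$ such that \eqref{eq tJ} holds and $\partial_tT^{(t)}\geq c_0$ for $|t-1|\leq t_0$ and $\beta\leq\beta_1$. Set $C_0=C_1/c_0$ and require $C_0\eps_0\leq t_0/2$.

\emph{Step 3: proof of i.} Suppose that $(p,H)\in(1-C_0\eps-\gamma)\calJ$ with $0<\gamma\leq t_0/2$. Then $\beta<\beta_*$, $H\leq1$, and by step 2
\[
0<\hat H\leq T(p)-C_1\eps-c_0\gamma.
\]
We claim that, as long as the characteristic stays in $M$, the solution of \eqref{eq Riccati} with $P(0)=H$ exists and
\begin{equation}\label{eq bound}
\sigma_+\leq C/\gamma.
\end{equation}
We have $\sigma_+(0)\leq1+\beta_*$ and $\int_0^s\mu_2\leq Cs+\eps$. So \eqref{eq sigma} proves the claim on an interval $[0,s_1]$ with $s_1=s_1(\kappa)\in(0,s_2)$. For $s\geq s_1$ it suffices to bound the inverse of $V_s-U_s\hat H$ by $C/\gamma$, since $Z=PY$.

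For $s\geq s_2$ this matrix equals $U_s(T_s-\hat H)$. By \eqref{eq compare} and $T^S_s\geq T$, we have $T_s-\hat H\geq c_0\gamma$, which gives the bound.

For $s_1\leq s\leq s_2$, we show that $V^S_s-U^S_sD$ is invertible on the compact set of parameters
\[
s_1\leq s\leq s_2,\qquad|v|\leq\kappa,\qquad\beta\leq\beta_*,\qquad0\leq D\leq T(p).
\]
Let $\zeta$ be in its kernel and put $\eta=D\zeta$, so that $\zeta=(2-Q^S_s)\eta$. From $0\leq D\leq(2-Q^S_{s_2+1})^{-1}$ we get $D(2-Q^S_{s_2+1})D\leq D$. Thus
\[
(2-Q^S_{s_2+1})(\eta,\eta)\leq\langle\zeta,\eta\rangle=(2-Q^S_s)(\eta,\eta).
\]
As $Q^S_s>Q^S_{s_2+1}$, this forces $\eta=0$ and then $\zeta=0$. So the inverse is uniformly bounded. By \eqref{eq compare}, the same is true of the inverse of $V_s-U_s\hat H$ when $\eps_0$ is small. This proves \eqref{eq bound}.

By \eqref{eq bound} and the method of characteristics, every smooth $f$ with $N(f)<1-C_0\eps$ lies in $\calR_g$. For general $f$ as in i, apply this to $(1-1/k)f^k$, using proposition \ref{pro gauge}, and conclude by corollary \ref{cor limit}.

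\emph{Step 4: proof of ii.} Suppose that $\beta\leq\beta_1$, that $H<2$, and that the solution of \eqref{eq Riccati} with initial value $H$ exists on $[0,S]$, where $S\geq s_2$. By lemma \ref{lem focal}, so does the solution with any initial value $H'\leq H$. Taking $\hat H'=\tau\hat H$, we see that $T_s-\tau\hat H$ is invertible for all $(s,\tau)\in[s_2,S]\times(0,1]$. By \eqref{eq compare} it is positive for $s=s_2$ and small $\tau$. It is symmetric, so by connectedness it is positive throughout. Therefore
\begin{equation}\label{eq necessary}
0<\hat H<T_S\leq T^S_S+C_1\eps,
\end{equation}
where the last matrix is $T_s^S+C_1\eps$ evaluated at $s=S$.

Now let $f\in\calR_g$. The set $\calL(f)=\Psi_{1,0}\calL(f_1)$ is connected, and it contains a point with $p=0$ over the maximum of $f$. Suppose that it contains a point $j$ with $|p|=\beta_1$. By theorem \ref{thm criterion}, $Q_S(j)$ is defined for every $S$, so \eqref{eq necessary} applies to a sufficiently negative $H$. Letting $S\to\infty$ gives $T(p)+C_1\eps\geq0$, which is false for small $\eps_0$. Hence $|p|<\beta_1$ on $\calL(f)$.

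Consider a point where $f$ has a second order expansion, and let $H=\nabla^2f$. By \eqref{eq criterion}, $H\leq Q_{S+1}<Q_S$ for all $S$. Let $H'\leq H$ be obtained by replacing each eigenvalue $\lambda$ of $H$ with $\min(\lambda,3/2)$. Applying \eqref{eq necessary} to $H'$ and letting $S\to\infty$, we get
\[
\hat H'\leq T(\d f)+C_1\eps<2.
\]
So $H'<3/2$, and therefore $H'=H$. By step 2, $\hat H\leq T^{(1+C_0\eps)}(\d f)$. Now \eqref{eq tJ} gives $N(f)\leq1+C_0\eps$.

\emph{Step 5: proof of iii.} For smooth $f$, proposition \ref{pro gauge} and \eqref{eq gradient} give $\sigma_+(0)\leq(1+\pi)N(f)$. While $\sigma_+\leq1$, \eqref{eq sigma} gives $\sigma_+\leq\sigma_+(0)\exp(2C\int_0^\infty\mu_2)$. So for small $\delta$ we have $\sigma_+\leq1$ for all time, and the solution is global. The general case follows by mollification.
\end{proof}

\subsection{Estimates for parametrisation functions}

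\begin{theorem}\label{thm estimates}
Assume either that $\eps\leq\eps_0$ and $N(f)\leq1-C_0\eps-\gamma$ for some $\gamma>0$, or that $f$ is as in part iii of theorem \ref{thm main}. Then for all $s\geq0$
\[
\|\d f_s\|_{L^\infty}\leq C\|\d f\|_{L^\infty},\qquad\Lambda(f_s)\leq C\Lambda(f),\qquad\|\nabla^2f_s\|_{L^\infty}\leq C\|\nabla^2f\|_{L^\infty},
\]
the last when $f\in W^{2,\infty}$. Here $C=C(\kappa,\gamma)$ in the first case and $C=C(\kappa,\eps)$ in the second. As $s\to\infty$, the functions $f_s$ converge in $C^1$ to a $C^{1,1}$ function.

Suppose in addition that $k\geq3$, $1<q\leq\infty$, $\int_0^\infty\mu_k<\infty$ and $f\in W^{2,\infty}\cap W^{k,q}$. Then
\begin{equation}\label{eq Sobolev}
\|\d f_s\|_{W^{k-1,q}}\leq C'\|\d f\|_{W^{k-1,q}}\qquad(s\geq0),
\end{equation}
where $C'$ depends only on $C,k,q$ and on upper bounds for $\int_0^\infty\mu_k$ and $\|\nabla^2f\|_{L^\infty}$.
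\end{theorem}
\begin{proof}
Mollification increases none of these quantities. By corollary \ref{cor limit}, it suffices to prove the bounds for smooth $f$. In both cases the preceding proof bounds $\sigma_+$. So \eqref{eq sigma} gives $\dot\sigma_\pm\leq C\mu_2\sigma_\pm$, and we also have $|\dot p|\leq C\mu_2|p|$. Together with \eqref{eq gradient}, this proves the first three estimates. By \eqref{eq interior} and \eqref{eq sigma}, $\nabla^2f_s$ is bounded for $s\geq1$, independently of any lower bound on $\nabla^2f$. Since $|\partial_sh|\leq C\mu_2$ is integrable, the convergence follows by interpolation.

For \eqref{eq Sobolev}, note that the flow $\Psi$ is now $C^{k-1}$, so $f_s\in C^k$. Let $O^\alpha$ be a product of $l$ rotation vector fields, $1\leq l\leq k$. Differentiate \eqref{eq HJ}, in the sense of distributions when $l=k$. We find that $(\partial_s+X_h)O^\alpha h$ is a finite sum of terms
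\[
c\prod_{i=1}^JO^{\alpha_i}h,\qquad|c|\leq C\mu_k,\quad J\geq1,\quad1\leq|\alpha_i|\leq l,\quad\sum_i|\alpha_i|\leq l+2.
\]
Factors of order at most two are bounded. If at most one factor has higher order, the $L^q$ norm of the term is therefore at most $C'\mu_k\|\d f_s\|_{W^{k-1,q}}$. If several factors have higher order, they satisfy $\sum(|\alpha_i|-2)\leq l-2$. The same bound then follows from the Gagliardo--Nirenberg product inequality
\[
\Big\|\prod_{i=1}^{J'}|\nabla^{j_i}\psi|\Big\|_{L^q}\leq C\|\psi\|_{L^\infty}^{J'-1}\|\psi\|_{W^{l-2,q}},\qquad\sum_ij_i\leq l-2,
\]
applied to the collection $\psi$ of second rotational derivatives of $f_s$. Since $|\operatorname{div}X_h|\leq C'\mu_2$, integration along the flow of $X_h$ yields
\[
\|\d f_s\|_{W^{k-1,q}}\leq C'\|\d f\|_{W^{k-1,q}}+C'\int_0^s\mu_k(t)\|\d f_t\|_{W^{k-1,q}}\,\d t.
\]
Gronwall's inequality completes the proof.
\end{proof}

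\begin{remark}
With $k=n+2$, theorems \ref{thm main} and \ref{thm estimates} contain \cite[theorem 3.3]{L1}, by the Sobolev embedding. The estimate for the mean value stated there follows by integrating \eqref{eq HJ}: under Le's bound $|b|\leq C\eps|v|r^{-3}$ we get $|f_s-f|\leq C\|\d f\|_{L^\infty}(\|\d f\|_{L^\infty}+\eps\|f\|_{L^\infty})$. Le also treats a collar in $s<0$. The reflection $(s,v)\mapsto(-s,-v)$ preserves the form of \eqref{eq HJ}, so step 5 and theorem \ref{thm estimates}, applied to $-f$, cover such a collar when $\Lambda(-f)$ is small.
\end{remark}

\subsection{Optimality}

\begin{proposition}\label{pro optimal}
\mbox{}
\begin{enumerate}
\item[i.] For $t$ near $1$ there is a metric $g$ with $\eps(g)\leq C|t-1|$ for which $f\in\calR_g$ if and only if $N(f)\leq1/t$. Hence $C_0\eps$ cannot be replaced by $o(\eps)$ on either side of \eqref{eq sandwich}.
\item[ii.] Let $\eps(g)<\infty$, let $n\geq0$ be an integer and let $1\leq q\leq\infty$. All smooth $f$ with $|f|<\kappa$ and $\|\d f\|_{W^{n+1,q}}$ sufficiently small belong to $\calR_g$ if and only if $n\geq2$, or $n=1$ and $q>2$, or $n=0$ and $q=\infty$.
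\item[iii.] Let $f\in C^2$ be nonconstant and $0<\vartheta<1$. There are smooth metrics $g$, equal to $g_S$ for $s\geq3$ and arbitrarily close to it in $C^{1,\vartheta}$, such that $f\notin\calR_g$.
\end{enumerate}
\end{proposition}
\begin{proof}
i. Take $b=0$ and $A(s,v)=tA_S(s,tv)$. Then $h$ solves \eqref{eq HJ} for $g$ if and only if $th$ solves it for $g_S$. Note that $N$ takes every positive value on $\{|f|<\kappa\}$, as one sees by scaling rapidly oscillating functions.

ii. In the listed cases $W^{n,q}(\Sph)\subset L^\infty$, and part iii of theorem \ref{thm main} applies. In the other cases let $\phi$ be a cutoff of $x_1^2\log\log(1/|x|)$ in a chart. Then $\phi\in W^{3,2}\subset W^{n+2,q}$, but $\phi$ is not semiconcave. By theorem \ref{thm criterion}, no positive multiple of $\phi$ belongs to $\calR_g$. By corollary \ref{cor limit}, neither do its sufficiently fine mollifications.

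iii. We may assume that $f\in\calR_{g_S}$. Take a characteristic of $g_S$ starting in $\calL(f)$ with $p\neq0$, and let $d=\dist(x,x(s))$. Keep $\Omega$ and $b=0$, and choose $\slashg$ so that
\[
A=(1+\phi)A_S,\qquad\phi=L\,\chi(s)\,\psi(d/\rho)\,d^2.
\]
Here $\chi,\psi\geq0$ are cutoff functions, $\chi=1$ on $[1,2]$ with support in $(0,3)$, and $\psi=1$ near $0$. Along the curve $\phi$ vanishes to first order. So the characteristic is unchanged, as are $A$, $B$ and $F_v$ along it, while $E$ increases by $L\chi a|p|^2$. On $[1,2]$, every solution of \eqref{eq Riccati} then satisfies
\[
\frac{\d}{\d s}\tr P\geq c(\tr P)^2+cL-C,
\]
with $c,C>0$ independent of $L$ and $\rho$. For large $L$ no solution exists on all of $[1,2]$. Thus $Q_2$ is not defined, and $f\notin\calR_g$ by theorem \ref{thm criterion}. Finally, $\|\phi\|_{C^{1,\vartheta}}\leq CL\rho^{1-\vartheta}\to0$ as $\rho\to0$.
\end{proof}

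\appendix
\section{Proof of lemma \ref{lem concave}: concavity of the focal tensor}
\noindent
We first write $\Theta'$ as a Stieltjes transform. Expanding $\Theta'=\int_0^1(1-\beta^2w)^{-3/2}\d u$ gives $\Theta'=\sum_{k\geq0}c_k\beta^{2k}$, where
\[
c_k=\frac{(2k+1)!}{4^k(k!)^2}\cdot\frac{(2k)!\,k!}{(3k+1)!},\qquad c_0=1,\qquad\frac{c_k}{c_{k-1}}=\frac4{27}\cdot\frac{k^2-1/4}{k^2-1/9}.
\]
This proves the two inequalities for $\Theta$ in the lemma. By Frullani's formula,
\[
\log\frac{k^2-1/9}{k^2-1/4}=\int_0^\infty e^{-ky}\,\frac{2\cosh(y/2)-2\cosh(y/3)}{y}\,\d y.
\]
Summing over $k$, we obtain
\[
c_k=\beta_c^{-2k}\exp\Big(-\int_0^\infty(1-e^{-ky})\,\d\nu(y)\Big),\qquad\d\nu=\frac{2\cosh(y/2)-2\cosh(y/3)}{y(e^y-1)}\,\d y.
\]
The measure $\nu$ is positive and has finite mass $|\nu|$. So the exponential is the Laplace transform at $k$ of the probability measure $e^{-|\nu|}\sum_{n\geq0}\nu^{*n}/n!$. Let $\varsigma$ be the image of this measure under $y\mapsto z=e^{-y/2}/\beta_c$. Then $c_k=\int z^{2k}\d\varsigma$, and hence
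\begin{equation}\label{eq Stieltjes}
\Theta'(\beta)=\int\frac{\d\varsigma(z)}{1-z^2\beta^2},\qquad\frac{\Theta(\beta)}{\beta}=\int\frac{\artanh(z\beta)}{z\beta}\,\d\varsigma(z).
\end{equation}

In the frame $e_1=p/\beta$, $e_2$, with $\beta=|p|$, define
\[
G(p)=\diag\Big(\frac1{\Theta'},\ \frac\beta\Theta\Big)\quad(\beta<\beta_c),\qquad
G_0(p)=\diag\Big(1-\beta^2,\ \frac{\beta}{\artanh\beta}\Big)\quad(\beta<1).
\]

\begin{lemma}\label{lem G}
For each $\xi$, the functions $G_0(p)(\xi,\xi)$ and $G(p)(\xi,\xi)$ are concave in $p$.
\end{lemma}
\begin{proof}
Lieb's theorem \cite[theorem 1]{Li} implies that, for a Hermitian matrix $K$ and $0\leq t\leq1$, the function $\varrho\mapsto\tr(\varrho^tK\varrho^{1-t}K)$ is concave on positive definite matrices. In fixed Cartesian coordinates put
\[
K_\xi=\begin{pmatrix}\xi_1&\xi_2\\ \xi_2&-\xi_1\end{pmatrix},\qquad\varrho=\tfrac12(1+K_p).
\]
The eigenvalues of $\varrho$ are $(1\pm\beta)/2$. Computing in its eigenbasis, we find
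\[
\int_0^1\tr(\varrho^tK_\xi\varrho^{1-t}K_\xi)\,\d t=\langle\xi,e_1\rangle^2+\frac{\beta}{\artanh\beta}\langle\xi,e_2\rangle^2=G_0(p)(\xi,\xi)+\langle p,\xi\rangle^2.
\]
Since $\varrho$ is affine in $p$ and $\langle p,\xi\rangle^2$ is convex, $G_0(p)(\xi,\xi)$ is concave.

By \eqref{eq Stieltjes}, $G(p)^{-1}=\int G_0(zp)^{-1}\d\varsigma(z)$. Therefore
\[
G(p)(\xi,\xi)=\min\Big\{\int G_0(zp)(\eta(z),\eta(z))\,\d\varsigma(z):\ \eta\in L^2(\varsigma;\mathbb R^2),\ \int\eta\,\d\varsigma=\xi\Big\},
\]
the minimum being attained at $\eta(z)=G_0(zp)^{-1}G(p)\xi$. A minimum of concave functions is concave.
\end{proof}

The expansion $1-\Theta\cot\Theta=\sum_{k\geq1}2\Theta^2/(k^2\pi^2-\Theta^2)$ gives, for $\beta<\beta_*$,
\[
Q(p)(\xi,\xi)=G(p)(\xi,\xi)-\sum_{k\geq1}\frac{2(p_1\xi_2-p_2\xi_1)^2}{D_k(p)},\qquad D_k=k^2\pi^2\frac\beta\Theta-\beta\Theta>0.
\]
The function $\beta/\Theta$ is decreasing in $\beta$, and it is concave by lemma \ref{lem G} restricted to a ray. The function $\beta\Theta$ is increasing and convex. So each $D_k$ is a concave function of $p$. Finally, $y^2/D$ is jointly convex in $(y,D)$ and nonincreasing in $D>0$. Hence every term of the sum is convex in $p$, and lemma \ref{lem concave} follows. \qed

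\end{document}
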